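# A short proof of Hu's Weyl bound on short intervals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hu proved that a Weyl sum of degree $k$ and length $N\le q$, with reduced leading coefficient $a/q$, is $O(q^{1/k}N^\varepsilon+N^{1-1/\Delta+\varepsilon})$, where $\Delta=\min\{2^{k-1},k(k-1)\}$. We give a short proof of this bound and of the inverse theorem behind it. One inequality, proved by partial summation and a comparison of volumes, yields both exponents $k(k-1)$ and $2^{k-1}$. No maximal estimate, sampling inequality, large sieve or earlier inverse theorem is used.

## 1. Introduction

Write $e(z)=e^{2\pi iz}$, let $\|z\|$ be the distance from $z$ to $\mathbb Z$, and let $\mathbb T=\mathbb R/\mathbb Z$. Put
$$P(X)=\alpha_kX^k+\dots+\alpha_0\in\mathbb R[X],\qquad S(N)=\sum_{n=1}^Ne(P(n)),\qquad \Delta=\min\{2^{k-1},k(k-1)\}.$$
Implied constants depend only on $k$ and $\varepsilon$, and in Lemma 5 also on $p$. In Sections 2–4 the arbitrarily small number $\varepsilon>0$ may change from line to line.

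We prove the following two results of Hu in full.

**Theorem 1** ([8, Theorem 1.1]). *Let $k\ge3$ and $\alpha_k=a/q$ with $(a,q)=1$. If $I$ is an interval of $N$ consecutive integers and $1\le N\le q$, then*
$$\sum_{n\in I}e(P(n))\ll q^{1/k}N^\varepsilon+N^{1-1/\Delta+\varepsilon}.$$

**Theorem 2** ([8, Theorem 1.3 and Corollary 1.4]). *Let $k\ge3$, let $N$ be large in terms of $k$ and $\varepsilon$, and suppose that $|S(N)|\ge A>N^{1-1/\Delta+\varepsilon}$. Then there is an integer $r\ge1$ with*
$$r\ll N^\varepsilon(N/A)^k,\qquad \|r\alpha_j\|\ll N^{-j+\varepsilon}(N/A)^k\quad(1\le j\le k).$$

### Previous work

For the sum in Theorem 1, Weyl differencing and Vinogradov's mean value theorem give the standard bound $N^{1+\varepsilon}(q^{-1}+N^{-1}+qN^{-k})^{1/\Delta}$; see [5, Theorems 4 and 5]. Baker proved Theorem 2 with $\Delta$ replaced by $2^{k-1}$ ([1], [2, Theorem 5.1]) or by $2k(k-1)$ ([3, Theorem 4]).

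The exponent $k(k-1)$ for general polynomials is due to Hu, whose proof is the only one I know. It cuts the sum at every point and reflects the large prefixes. It then combines a maximal moment estimate with an anisotropic sampling inequality to find two translates of $P$ that nearly coincide. Finally it quotes two results of Baker: a denominator-compression lemma and, for $k=3,4,5$, the whole inverse theorem with exponent $2^{k-1}$.

### What is new

The contribution of this paper is the proof. Hu uses sampling because a large value of a Weyl sum need not persist when the coefficients move by $N^{-j}$ [8, Remark 4.3]. However, the usual *completion majorant* of the sum stays large under such moves, and also under shifts of the interval. This gives Lemma 5 directly.

We state Lemma 5 in a relative form, which compares two sets of approximate periods of $P$. Averaging over $k-1$ coefficients then gives the exponent $k(k-1)$. Averaging over the linear coefficient alone gives $2^{k-1}$. To my knowledge the relative form and this second use are new.

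| Step in [8] | In this paper |
|---|---|
| Cuts and reflection (Lemma 5.1) | Not needed |
| Maximal moment estimate (Theorem 3.1) | Not needed |
| Reproducing kernels and sampling (Lemma 4.1, Proposition 4.2) | One partial summation |
| Conjugation and adjugate matrices (Lemmas 5.3, 5.4) | One back substitution |
| Baker's compression lemma (quoted) | Replaced by a direct proof, Section 3 |
| Baker's inverse theorem (quoted) | Proved from Lemma 5, Section 4 |

Thus Section 2 alone replaces the argument of [8, Sections 3–5]. Sections 3 and 4 prove what [8] imports.

Several ideas are borrowed.

- Shifting the variable and applying a mean value of degree $k-1$ is Vinogradov's method. Completion and a form of Lemma 4 occur in Vaughan's version of it [10, Theorem 5.2].
- Heath-Brown [7] uses partial summation on boxes with sides $N^{-j}$.
- Hu observed that one near coincidence of translates gives a good enough common denominator.
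- Section 3 is the standard major arc argument underlying [2, Lemma 4.6].

### Results used

Besides Dirichlet's approximation theorem and the divisor bound, we use four standard facts. The first is also Hu's main input, and the others are classical.

**(A) Vinogradov's mean value theorem** [6, 11]. If $s=\ell(\ell+1)/2$, the system $\sum_{i\le s}x_i^j=\sum_{i\le s}y_i^j$ $(1\le j\le\ell)$ has $O_{\ell,\varepsilon}(N^{s+\varepsilon})$ solutions in integers $1\le x_i,y_i\le N$.

**(B) Hua's bound** [10, Theorem 7.1]. If $\gcd(r,a_1,\dots,a_k)=1$, then
$$\sum_{x=1}^re\big((a_1x+\dots+a_kx^k)/r\big)\ll r^{1-1/k+\varepsilon}.$$

**(C) Its integral analogue** [10, Theorem 7.3]. For real $\xi_1,\dots,\xi_k$,
$$\int_0^Ne(\xi_1x+\dots+\xi_kx^k)\,dx\ll N\Big(1+\sum_{j=1}^kN^j|\xi_j|\Big)^{-1/k}.$$

**(D) Van der Corput's lemmas** [9, Lemmas 4.8 and 4.2]. Let $f$ be real with $f'$ monotone on $[u,v]$. If $|f'|\le7/8$ there, then $\sum_{u<n\le v}e(f(n))=\int_u^ve(f(x))\,dx+O(1)$. If $|f'|\ge\lambda>0$ there, the integral is $O(1/\lambda)$.

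### Reduction to one estimate

Define
$$Q=\min_{r\in\mathbb Z,\ r\ge1}\Big(r+\sum_{j=1}^kN^j\|r\alpha_j\|\Big).$$

**Theorem 3.** *For $k\ge3$ and $N\ge1$,*
$$S(N)\ll N^{1+\varepsilon}Q^{-1/k}+N^{1-1/\Delta+\varepsilon}.$$

*Deduction of Theorem 1.* Translate $I$ to $[1,N]$, which does not change $\alpha_k$. For each $r\ge1$, either $r\ge q\ge N$ or $\|ra/q\|\ge1/q$. Hence $Q\ge\min\{N,N^k/q\}$, and so $NQ^{-1/k}\le N^{1-1/k}+q^{1/k}$. Since $\Delta\ge k$, Theorem 1 follows. ∎

*Deduction of Theorem 2.* Apply Theorem 3 with $\varepsilon/k$ in place of $\varepsilon$. For large $N$ the second term contributes at most $A/2$. Hence $Q\ll N^\varepsilon(N/A)^k$, and we take the $r$ that attains the minimum. ∎

## 2. The translation inequality

In this section $k\ge2$, and $\alpha_k$ may vanish. Put $c=1/(4k^4)$. For $0\le\ell<k$ define
$$B_\ell=\{h\in\mathbb Z:\ 0\le h\le N,\ \ \|h\alpha_j\|\le cN^{1-j}\ \text{ for }\ell+2\le j\le k\},\qquad b_\ell=|B_\ell|.$$
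A shift by $h\in B_\ell$ barely changes the coefficients of $P$ of degree above $\ell$, modulo $1$. We have
$$1\le b_0\le b_1\le\dots\le b_{k-1}=N+1.$$

**Lemma 4.** *Let $x,y$ be integers with $|x|,|y|\le2N$, and put $h=x-y$. Let $\lambda>0$ and $1\le i<k$. Suppose that for $i\le j<k$ the coefficient of $X^j$ in $P(X+x)-P(X+y)$ is within $\lambda N^{-j}$ of an integer. Then*
$$\|k!\,h\alpha_{j+1}\|\ll\lambda N^{-j}\qquad(i\le j<k).$$

*Proof.* By the binomial theorem, that coefficient is
$$(j+1)h\alpha_{j+1}+\sum_{j<m<k}z_{jm}\,h\alpha_{m+1},\qquad z_{jm}\in\mathbb Z,\quad z_{jm}\ll N^{m-j}.$$
Multiply by $k!/(j+1)!$, which is a multiple of $k!/m!$ for each $m>j$. Downward induction on $j$ gives $\|(k!/j!)\,h\alpha_{j+1}\|\ll\lambda N^{-j}$. Now multiply by $j!$. ∎

**Lemma 5.** *Let $1\le\ell<k$, $p\ge1$ and $1\le L\le N$. For $\beta\in\mathbb T^\ell$ put*
$$T(\beta)=\sum_{n=1}^{2N}e\big(P(n)+\beta_1n+\dots+\beta_\ell n^\ell\big).$$
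*Then*
$$\frac{b_\ell}{b_0}\,|S(L)|^p\ll N^{\ell(\ell+1)/2+\varepsilon}\int_{\mathbb T^\ell}|T(\beta)|^p\,d\beta.$$

*Proof.* Let $K(\theta)=\min\{N,\|\theta\|^{-1}\}$, and define the completion majorant
$$G(\beta)=\int_0^1|T(\beta_1+\theta,\beta_2,\dots,\beta_\ell)|\,K(\theta)\,d\theta.$$
For $h\in B_\ell$ write $P(X-h)-P(X)=\sum_{j<k}\gamma_j(h)X^j$. By the definition of $B_\ell$,
$$\|\gamma_j(h)\|\ll\sum_{m>j}N^{m-j-1}\|h\alpha_m\|\ll N^{-j}\qquad(\ell<j<k).\tag{1}$$
Attach to $h$ the box
$$\Omega_h=\{\beta\in\mathbb T^\ell:\ \|\beta_j-\gamma_j(h)\|\le\tfrac12N^{-j}\ \text{ for }1\le j\le\ell\},$$
which has volume $N^{-\ell(\ell+1)/2}$.

*The majorant is large on each box.* Let $\beta\in\Omega_h$. By (1), for all integers $n$,
$$P(n-h)\equiv P(n)+\beta_1n+\dots+\beta_\ell n^\ell+E(n)\pmod 1,$$
where $E$ is a real polynomial whose $j$th coefficient is $O(N^{-j})$. Thus $E'\ll1/N$ on $[0,2N]$.

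Put $w(n)=e(E(n))$ for $h<n\le h+L$, and $w(n)=0$ otherwise. This weight is supported in $[1,2N]$ and has total variation $O(1)$. Partial summation gives $\widehat w(\theta):=\sum_nw(n)e(-n\theta)\ll K(\theta)$. By orthogonality,
$$S(L)=\sum_{h<n\le h+L}e(P(n-h))=\int_0^1T(\beta_1+\theta,\beta_2,\dots,\beta_\ell)\,\widehat w(\theta)\,d\theta\ll G(\beta).$$

*Each box meets $O(b_0)$ boxes.* Fix $h'\in B_\ell$, and suppose that $\Omega_h$ meets $\Omega_{h'}$. Together with (1), this gives $\|\gamma_j(h)-\gamma_j(h')\|\ll N^{-j}$ for $1\le j<k$. By Lemma 4, the integer $u=k!(h-h')$ satisfies $u\alpha_j\equiv\rho_j\pmod1$ with $\rho_j\ll N^{1-j}$, for $2\le j\le k$.

As $h$ varies, the points $(u/N,N\rho_2,\dots,N^{k-1}\rho_k)$ therefore lie in $O(1)$ cubes of side $c$. Within one cube, subtracting the least $u$ from each $u$ gives distinct elements of $B_0$. So there are $O(b_0)$ such $h$.

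Combining the two facts, we get
$$b_\ell N^{-\ell(\ell+1)/2}|S(L)|^p\ll\sum_{h\in B_\ell}\int_{\Omega_h}G^p\ll b_0\int_{\mathbb T^\ell}G^p\ll b_0(\log 2N)^p\int_{\mathbb T^\ell}|T|^p.$$
The last step is Minkowski's inequality, with $\int_0^1K\ll\log2N$. ∎

**Proposition 6.** *Let $k\ge2$ and $D=k(k-1)$. Then*
$$|S(L)|^D\ll b_0N^{D-1+\varepsilon}\qquad(1\le L\le N).\tag{2}$$

*Proof.* Take $\ell=k-1$ and $p=D$ in Lemma 5, so that $b_\ell=N+1$ and $\ell(\ell+1)/2=D/2$. By orthogonality, $\int|T|^D$ counts the solutions in $[1,2N]$ of the system in (A), with weights of modulus one. It is therefore $O(N^{D/2+\varepsilon})$. ∎

## 3. The major arcs

When $b_0=1$, the bound (2) gives $S(N)\ll N^{1-1/D+\varepsilon}$. We now treat the other case.

**Proposition 7.** *If $b_0>1$, then $S(N)\ll N^{1+\varepsilon}Q^{-1/k}+N^{1-1/k+\varepsilon}$.*

*Proof.* Let $r\le N$ be the least positive element of $B_0$, and let $a_j$ be an integer nearest to $r\alpha_j$, for $1\le j\le k$. If $g=\gcd(r,a_2,\dots,a_k)$, then $r/g\in B_0$, so $g=1$. Write $P=\alpha_0+F/r+\phi$, where
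$$F(X)=\sum_{j=1}^ka_jX^j,\qquad\phi(X)=\sum_{j=1}^k\xi_jX^j,\qquad|\xi_j|=\frac{\|r\alpha_j\|}r.$$
On $[0,N]$ we have $|\phi'|\le1/(2r)+ck^2/r\le3/(4r)$.

Expand the $r$-periodic function $e(F(n)/r)$ in its finite Fourier series. This gives
$$S(N)=e(\alpha_0)\sum_{-r/2<m\le r/2}\sigma_mU_m,$$
where
$$\sigma_m=\frac1r\sum_{x=1}^re\Big(\frac{F(x)-mx}r\Big),\qquad U_m=\sum_{n=1}^Ne\Big(\phi(n)+\frac{mn}r\Big).$$
Since $g=1$, (B) gives $\sigma_m\ll r^{-1/k+\varepsilon}$ for every $m$.

Split $[0,N]$ into at most $k$ intervals on which $\phi'$ is monotone. If $m\ne0$, then $r\ge2$ and
$$\frac{|m|}{4r}\le\Big|\phi'+\frac mr\Big|\le\frac78,$$
so (D) gives $U_m\ll r/|m|$. For $m=0$, (D) gives $U_0=\int_0^Ne(\phi(x))\,dx+O(1)$. By (C), therefore,
$$S(N)\ll r^{-1/k+\varepsilon}\bigg(N\Big(1+\frac1r\sum_{j=1}^kN^j\|r\alpha_j\|\Big)^{-1/k}+r\log2r\bigg).$$
The result follows from $r\le N$ and the definition of $Q$. ∎

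Propositions 6 and 7 prove Theorem 3 with $k(k-1)$ in place of $\Delta$. This already gives Hu's inverse theorem [8, Theorem 1.3] for all $k\ge3$, and Theorems 1 and 2 for $k\ge6$.

## 4. The exponent $2^{k-1}$

For $k=3,4,5$ we need Weyl's exponent. It follows from Lemma 5 with $\ell=1$. Differencing will cost a factor $b_1$, which is exactly the factor that the lemma gains.

**Proposition 8.** *For $k\ge2$, the bound (2) also holds with $D=2^{k-1}$.*

*Proof.* We use induction on $k$. The case $k=2$ is Proposition 6, where (A) is trivial. Let $k\ge3$. For $0\le h<2N$ put
$$P_h(X)=P(X+h)-P(X),\qquad S_h=\sum_{n=1}^{2N-h}e(P_h(n)).$$
Lemma 5 with $\ell=1$ and $p=4$, followed by Parseval's identity for $|T|^2$, gives
$$\frac{b_1}{b_0}|S(L)|^4\ll N^{1+\varepsilon}\sum_{0\le h<2N}|S_h|^2.$$
Raise this to the power $D/4\ge1$, using $b_1\ge b_0$ and Hölder's inequality. Then apply the induction hypothesis to each $P_h$, with $2N$ in place of $N$. We obtain
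$$\frac{b_1}{b_0}|S(L)|^D\ll N^{D/2-1+\varepsilon}\sum_{0\le h<2N}|S_h|^{D/2}\ll N^{D-2+\varepsilon}R.\tag{3}$$
Here $R$ counts the integer pairs $0\le h,t\le2N$ such that, for $2\le j<k$, the coefficient of $X^j$ in $tP_h$ is within $N^{1-j}$ of an integer.

There are $O(N)$ pairs with $ht=0$. For the others, apply Lemma 4 to $tP$ with $i=2$ and $\lambda=N$. It shows that $k!\,ht$ lies in
$$\mathcal M=\{n\in\mathbb Z:\ 1\le n\le CN^2,\ \ \|n\alpha_j\|\le CN^{2-j}\ \text{ for }3\le j\le k\},$$
for some integer $C=C(k)\ge1$. Put $M=|\mathcal M|$. By the divisor bound, $R\ll N+MN^\varepsilon$. In view of (3), it remains to show that
$$M\ll b_1N.\tag{4}$$

We may assume $M\ge1$. For $3\le j\le k$, Dirichlet's theorem gives coprime integers $a_j,q_j$ with
$$1\le q_j\le2CN^2,\qquad|q_j\alpha_j-a_j|\le\frac1{2CN^2}.$$
If $n\in\mathcal M$ and $v_j$ is an integer nearest to $n\alpha_j$, then
$$|na_j-v_jq_j|\le n|a_j-q_j\alpha_j|+q_j\|n\alpha_j\|\le\frac12+\frac{Cq_j}N.\tag{5}$$

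*Suppose that $q_j\ge N/(2C)$ for some $j$.* By (5), $\mathcal M$ lies in $O(q_j/N)$ residue classes modulo $q_j$. Each class contains $O(N^2/q_j)$ elements of $\mathcal M$. So $M\ll N$, and (4) holds.

*Suppose that $q_j<N/(2C)$ for all $j$.* Then (5) forces $na_j=v_jq_j$. So every $n\in\mathcal M$ is a multiple of $q_0=\operatorname{lcm}(q_3,\dots,q_k)$ and satisfies $\|n\alpha_j\|=n|\alpha_j-a_j/q_j|$. The largest element of $\mathcal M$ is at least $Mq_0$, whence
$$Mq_0\le CN^2,\qquad Mq_0\,|\alpha_j-a_j/q_j|\le CN^{2-j}\quad(3\le j\le k).$$
It follows that $sq_0\in B_1$ for every integer $s$ with $0\le s\le cM/(CN)$. Thus $b_1\ge cM/(CN)$, which is (4). ∎

*Proof of Theorem 3.* If $b_0=1$, Propositions 6 and 8 give $S(N)\ll N^{1-1/\Delta+\varepsilon}$. If $b_0>1$, use Proposition 7 and $\Delta\ge k$. ∎

This completes the proof of Theorems 1 and 2 for every $k\ge3$.

**Remark.** The bound (B) is known to hold without the factor $r^\varepsilon$; see [4, Lemma 2.4]. With that version, the proof of Proposition 7 gives the first term $NQ^{-1/k}$. The first term in Theorem 1 then becomes $q^{1/k}$, with no factor $N^\varepsilon$. The example $P(X)=X^k/q$, $N=\lfloor(q/8)^{1/k}\rfloor$ shows that this term is sharp up to a constant.
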